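\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat*{\section}{\Large\centering\normalfont\bfseries}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\PSD}{\R^{d\times d}_{\geq 0}}
\newcommand{\tr}{\operatorname{tr}(\Sigma)}
\newcommand{\rs}{r(\Sigma)}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Est}{\widehat{\sf E}}
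\newcommand{\Bh}{\widehat{B}}
\newcommand{\Bad}{{\rm Bad}}

\begin{document}

\title{Covariance estimation by second differences: a short proof of optimal robustness and sub-Gaussian guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Oliveira and Rico: under an $L^p-L^2$ moment assumption with $p\geq 4$, a covariance matrix can be estimated in operator norm at the dimension-free Gaussian rate, with optimal robustness to adversarial contamination. The proof starts from a confidence interval for a trimmed mean in one fixed direction. By Fubini's theorem, this interval is valid in most Gaussian directions, and the parallelogram law recovers every direction from three valid ones. The only concentration inequality we use is Bernstein's, for bounded real variables. No empirical process has to be controlled and the effective rank is never estimated. The original restrictions on the sample size and on the contamination level turn out to be unnecessary.
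\end{abstract}

\section{Introduction}\label{sec:intro}

Recovering the covariance matrix $\Sigma=\Ex{XX^\top}$ of a centered random vector $X\in\R^d$ from $n$ independent copies is one of the basic tasks of statistics. We consider it for finite $n$, in the operator norm, and for data that may be both heavy-tailed and corrupted.

The benchmark is set by the sample covariance matrix of Gaussian data. Koltchinskii and Lounici \cite{KL} showed that its error is governed by the effective rank
\[\rs:=\frac{\tr}{\|\Sigma\|}.\]
At confidence $1-\alpha$, and for $n\geq \rs+\log(2/\alpha)$, the error is at most a constant times $\|\Sigma\|\sqrt{(\rs+\log(2/\alpha))/n}$. Heavy tails or a single outlier can destroy this guarantee. Nevertheless, Oliveira and Rico \cite{OR}, and in parallel Abdalla and Zhivotovskiy \cite{AZ}, proved that other estimators attain the Gaussian rate under a fourth-moment condition, while paying an optimal price for contamination.

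This paper gives an elementary and self-contained proof of the main theorem of \cite{OR}, using a different estimator. All the concentration estimates take place in dimension one.

\subsection{The main assumption} We work in the model of \cite{OR}. Notation is collected in Section \ref{sec:prelim}.

\begin{assumption}[Contaminated i.i.d.\ sample]\label{assum}
The vector $X\in\R^d$ is centered, has covariance $\Sigma\neq 0$, and satisfies $\Ex{\|X\|^p}<\infty$ for some $p\geq 4$. For $2\leq s\leq p$, write
\[\kappa_s:=\sup\left\{\Ex{|\inner{X}{v}|^s}^{1/s}\,:\,\inner{v}{\Sigma v}=1\right\}.\]
The clean sample $X_1,\dots,X_n$ consists of i.i.d.\ copies of $X$. We observe random vectors $Y_1,\dots,Y_n$ such that $Y_i\neq X_i$ for at most $\eta n$ indices $i$.
\end{assumption}

The corrupted indices and their values may depend arbitrarily on the clean sample. Note that $\kappa_s\geq 1$.

\subsection{The main result} We prove the following statement.

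\begin{theorem}[Main result; proof in \S\ref{sec:final}]\label{thm:main}
There is an absolute constant $C$ with the following property. For every $n\geq 1$, $\alpha\in(0,1)$ and $\eta\in[0,1)$ there is a measurable map $\Est:(\R^d)^n\to\PSD$, depending only on these parameters, such that under Assumption \ref{assum}, with probability at least $1-\alpha$,
\[\|\Est(Y_1,\dots,Y_n)-\Sigma\|\leq C\kappa_4^2\|\Sigma\|\left(\sqrt{\frac{\rs}{n}}+\sqrt{\frac{\log(2/\alpha)}{n}}\right)+C\kappa_p^2\|\Sigma\|\,\eta^{1-\frac2p}.\]
\end{theorem}

Three comments on the statement are in order.
\begin{enumerate}
\item This is the bound of \cite[Theorem 1.3]{OR}. That theorem also assumes $n\geq C(\rs+\log(2/\alpha))$ and $\eta\leq 1/(C\kappa_4^4)$, and we need neither condition.
\item The estimator has no knowledge of $p$, $\kappa_4$, $\kappa_p$ or $\Sigma$. It also handles $2\leq p<4$, at a slower rate (Appendix \ref{app:weak}).
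\item Like the estimators of \cite{OR,AZ}, ours is not computationally efficient. We make no effort to optimize constants. For lower bounds, see \cite{AZ}.
\end{enumerate}

\subsection{Earlier proofs} Without contamination, Mendelson and Zhivotovskiy \cite{MZ} reached the Gaussian rate up to a logarithmic factor. The PAC-Bayesian bounds of Catoni and Giulini \cite{CG} avoid that factor when some parameters of the distribution are known. For contaminated data, the proof in \cite{AZ} combines PAC-Bayesian estimates with a dimension-free Bai--Yin theorem, and treats $p=4$ and $p>4$ separately.

The proof in \cite{OR} controls directional trimmed means uniformly over the sphere. It has four parts: a PAC-Bayesian Bernstein inequality, a uniform counting lemma, a comparison between a truncated empirical process and its Gaussian smoothing, and an estimate of $\rs$ that fixes the amount of trimming.

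The most recent simplification we know of is due to Oliveira, Rico and Thompson \cite{ORT}, who treat tensors of any order. They apply the PAC-Bayesian method only in expectation, obtain concentration from Bousquet's inequality, and sharpen the bound on the smoothing residual. The counting process, the truncated process and the estimator of $\rs$ all remain. For covariances, their stated contamination term also has an extra factor $\min\{p,\log(2/\eta)\}$.

The proof below has no counting process, truncated process, smoothing residual or estimator of $\rs$.

\subsection{Our approach via second differences}\label{sub:approach} Write $Q(\theta):=\inner{\theta}{\Sigma\theta}$. The argument has five steps.

\begin{enumerate}
\item For a fixed direction $\theta$ and an integer $k$, build a short interval that contains the \emph{population trimmed mean} of $\inner{X}{\theta}^2$, except with probability $O(e^{-k})$.
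\item Deduce from Fubini's theorem that the directions where this fails have exponentially small measure under the law of $h\sim N(0,(2/k)I)$.
\item Observe that a shift by a unit vector cannot make such a set large. Thus, for \emph{every} unit $v$, the directions $v+h$, $v-h$ and $h$ are all good for most $h$. Take a median over $h$ in the parallelogram law
\begin{equation}\label{eq:parallelogram}
Q(v)=\frac{Q(v+h)+Q(v-h)}{2}-Q(h).
\end{equation}
\item Show that trimming can only decrease the right-hand side of (\ref{eq:parallelogram}). Each $k$ then gives a \emph{lower} bound on $Q(v)$, so we may take the maximum over $k$.
\item Fit a matrix to the resulting function of $v$.
\end{enumerate}

\textit{Steps 2 and 3} replace the empirical process theory. Since (\ref{eq:parallelogram}) is an identity, perturbing the direction creates no bias. The effective rank enters only through the size of $Q(h)$, whose mean is $2\tr/k$.

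\textit{Step 4} replaces the estimation of $\rs$. It needs a lower bound on $Q(v)$ for every $k$, although $Q(h)$ appears with a minus sign and a mean has no useful distribution-free upper confidence bound \cite{BS}. This is why Step 1 targets the trimmed mean, which does have one.

\subsection{Further background} Several ingredients are borrowed. Step 1 uses the familiar comparison of empirical and population truncation levels \cite{LM,OR,OOR}, with an error bar of empirical Bernstein type \cite{MP}. Formula (\ref{eq:defT}) for the trimmed mean is a form of the one in \cite{RU}.

Perturbing the direction by a Gaussian vector is the idea behind \cite{CG} and the proofs discussed above. Minasyan and Zhivotovskiy \cite{MiZ} average sample medians over such perturbations. Fubini's theorem followed by a change of measure is also the mechanism of PAC-Bayesian bounds; see \cite{BF,BGLR} for variants close to our use of it. Step 3 is modeled on self-correction in theoretical computer science, where a polynomial known at most points is recovered everywhere by a majority vote over random finite differences \cite{BLR,GLRSW}; see \cite{ABFKY} for Gaussian versions. Adaptation by maximizing lower confidence bounds appears in \cite[Sections 5 and 6]{CG}. Step 5 is standard, and is also used in \cite{OR,AZ}.

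What we believe to be new is the use of self-correction for this problem, together with the observation in Step 4.

\subsection{Organization} Section \ref{sec:prelim} records two standard inequalities. Section \ref{sec:estimator} defines the estimator and carries out Step 1. Section \ref{sec:sphere} passes from one direction to all directions, and Section \ref{sec:final} finishes the proof. The Appendix treats $p<4$.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Notation} We write $x\wedge y:=\min\{x,y\}$, and $\#A$ for the cardinality of $A$. The symbol $\|\cdot\|$ is the Euclidean norm on vectors and the operator norm on matrices, $\Sd$ is the unit sphere, and $\PSD$ is the cone of symmetric positive semidefinite matrices. The median of a real random variable $D$ is the least $t$ with $\Pr{D\leq t}\geq 1/2$. It belongs to every closed interval that contains $D$ with probability greater than $1/2$.

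\subsection{Shifts of Gaussian measures} Let $\Gamma_k$ be the centered Gaussian measure on $\R^d$ with covariance $(2/k)I$. If $h\sim\Gamma_k$ and $v\in\Sd$, the law of $v+h$ has density $\rho(x)=\exp(k\inner{x}{v}/2-k/4)$ with respect to $\Gamma_k$, and $\int\rho^2\,d\Gamma_k=e^{k/2}$. The vector $v-h$ has the same law. By Cauchy--Schwarz, for every Borel set $A$,
\begin{equation}\label{eq:shift}
\Gamma_k\{h: v\pm h\in A\}=\int_A\rho\,d\Gamma_k\leq e^{k/4}\sqrt{\Gamma_k(A)}.
\end{equation}

\subsection{Bernstein's inequality} Let $\xi_1,\dots,\xi_n$ be i.i.d.\ copies of a variable $\xi\in[0,c]$, and let $k>0$. By \cite[Theorem 2.10]{BLM}, with probability at least $1-2e^{-k}$,
\begin{equation}\label{eq:bernstein}
\left|\sum_{i=1}^n\xi_i-n\Ex{\xi}\right|\leq\sqrt{2kn\Ex{\xi^2}}+kc.
\end{equation}
Since $\Ex{\xi^2}\leq c\,\Ex{\xi}$, the square root is at most $n\Ex{\xi}/2+kc$. Hence (\ref{eq:bernstein}) implies
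\begin{equation}\label{eq:chernoff}
\frac n2\Ex{\xi}-2kc\leq\sum_{i=1}^n\xi_i\leq\frac{3n}{2}\Ex{\xi}+2kc.
\end{equation}

\section{The covariance estimator, and the scalar case}\label{sec:estimator}

\subsection{Basics}\label{sub:basics} Given $n$, $\alpha$ and $\eta$, set
\[m_k:=\lfloor\eta n\rfloor+2k,\qquad k_0:=\lceil 2\log(1/\alpha)\rceil+16,\qquad K:=\{k\in\mathbb{N}:k\geq k_0,\ 8m_k\leq n\}.\]
The set $K$ is finite, and may be empty. For $k\in K$ and $w\in[0,\infty)^n$, let $\Bh$ be the $3m_k$-th largest entry of $w$. Define a truncated average and an error bar by
\[M_k(w):=\frac1n\sum_{i=1}^n w_i\wedge\Bh,\qquad R_k(w):=\frac2n\sqrt{k\sum_{i=1}^n(w_i\wedge\Bh)^2}+\frac{28\,m_k\Bh}{n}.\]
For $\theta\in\R^d$, let $e_k^{\pm}(\theta):=M_k(w)\pm R_k(w)$ with $w_i=\inner{Y_i}{\theta}^2$. Following (\ref{eq:parallelogram}), put
\[D_k(v,h):=\frac{e_k^-(v+h)+e_k^-(v-h)}{2}-e_k^+(h).\]
With the data held fixed, let $\ell_k(v)$ be the median of $D_k(v,h)$ under $h\sim\Gamma_k$, and let
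\[\ell(v):=\max\big(\{0\}\cup\{\ell_k(v):k\in K\}\big).\]
Finally, fix a countable dense set $\mathcal{S}\subset\Sd$. Our estimator $\Est$ is a minimizer over $A\in\PSD$ of
\[H(A):=\sup_{v\in\mathcal{S}}|\inner{v}{Av}-\ell(v)|.\]

\begin{remark}[Existence and measurability] The functions $e_k^\pm$ are jointly continuous in the data and in $\theta$, so $\ell$ is Borel in the data and in $v$. It is bounded on $\Sd$ because $D_k(v,h)\leq(1+\|h\|^2)\max_i\|Y_i\|^2$. Thus $H$ is Borel in the data, and is continuous, convex and coercive in $A$. We select its minimizer of least Frobenius norm. This is a Borel choice, being the limit as $j\to\infty$ of the unique minimizers of $H(A)+\|A\|_F^2/j$.
\end{remark}

\subsection{A confidence interval for the trimmed mean}\label{sub:scalar} For $k\in K$ and an integrable variable $Z\geq 0$, define
\begin{equation}\label{eq:defT}
T_k(Z):=\sup_{B\geq 0}\left(\Ex{Z\wedge B}-\frac{8m_k}{n}B\right).
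\end{equation}
This is what remains of $\Ex{Z}$ when the top $8m_k/n$ fraction of the distribution is discarded. The next proposition contains all the concentration estimates in the paper.

\begin{proposition}\label{prop:scalar}
Let $Z_1,\dots,Z_n$ be i.i.d.\ copies of $Z\geq 0$, where $Z\in L^q$ for some $q\geq 2$. Let $W\in[0,\infty)^n$ be a random vector with $W_i\neq Z_i$ for at most $\eta n$ indices. For each $k\in K$, with probability at least $1-10e^{-k}$,
\[\Ex{Z}-\Delta\leq M_k(W)-R_k(W)\leq T_k(Z)\leq M_k(W)+R_k(W)\leq\Ex{Z}+\Delta,\]
where $\Delta:=6\|Z\|_{L^2}\sqrt{k/n}+77\|Z\|_{L^q}(m_k/n)^{1-1/q}$.
\end{proposition}

\begin{proof}
We drop the subscript $k$. If $Z=0$ almost surely, then $\Bh=0$ and all terms vanish. Otherwise, introduce the deterministic levels
\[b:=\min\{t\geq 0:\Pr{Z>t}\leq 8m/n\},\qquad b':=\|Z\|_{L^q}(n/m)^{1/q}.\]
They satisfy $\Pr{Z>b}\leq 8m/n\leq\Pr{Z\geq b}$ and $\Pr{Z>b'}\leq m/n$. The expression maximized in (\ref{eq:defT}) equals $\int_0^B(\Pr{Z>t}-8m/n)\,dt$, so the supremum is attained at $b$:
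\[T(Z)=\Ex{Z\wedge b}-8mb/n.\]
Taking $B=b'$ instead, and using $\Ex{Z-Z\wedge b'}\leq\Ex{Z^q}/(b')^{q-1}=mb'/n$, gives
\begin{equation}\label{eq:bias}
\Ex{Z}-9mb'/n\leq T(Z)\leq\Ex{Z}.
\end{equation}

Apply (\ref{eq:bernstein}) to $Z\wedge b$. Apply (\ref{eq:chernoff}) to $(Z\wedge b)^2$ and to the indicators of $\{Z\geq b\}$, $\{Z>b'\}$ and $\{Z>b\}$. We work on the event, of probability at least $1-10e^{-k}$, where all five bounds hold. Because $m=\lfloor\eta n\rfloor+2k$, the last three give
\[\#\{i:W_i\geq b\}\geq 3m,\qquad\#\{i:W_i>b'\}\leq\tfrac52m,\qquad\#\{i:Z_i>b\mbox{ or }W_i\neq Z_i\}\leq 13m.\]
It follows that $b\leq\Bh\leq b'$. It also follows that the numbers $W_i\wedge\Bh$ and $Z_i\wedge b$, which both lie in $[0,\Bh]$, coincide for all but at most $13m$ indices.

Set $\sigma^2:=n\Ex{(Z\wedge b)^2}$ and $S^2:=\sum_i(W_i\wedge\Bh)^2$. Since $2k\leq m$, the first two of our five bounds now yield
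\begin{gather}
n\,|M(W)-T(Z)|\leq 13m\Bh+(\sqrt{2k}\,\sigma+kb)+8mb\leq\sqrt{2k}\,\sigma+22m\Bh,\label{eq:first}\\
\tfrac12\sigma^2-14m\Bh^2\leq S^2\leq\tfrac32\sigma^2+14m\Bh^2.\label{eq:second}
\end{gather}
The left half of (\ref{eq:second}) gives $\sqrt{2k}\,\sigma\leq 2\sqrt{k}\,S+6m\Bh$, so (\ref{eq:first}) shows that $|M(W)-T(Z)|\leq R(W)$. These are the two inner inequalities. The right half of (\ref{eq:second}) gives $2\sqrt{k}\,S\leq 3\sqrt{k}\,\sigma+6m\Bh$, whence
\begin{equation}\label{eq:width}
R(W)\leq\frac{3\sqrt{k}\,\sigma+34mb'}{n}.
\end{equation}
By (\ref{eq:bias}), both $M(W)\pm R(W)$ lie within $2R(W)+9mb'/n$ of $\Ex{Z}$. This is at most $\Delta$, by (\ref{eq:width}) and $\sigma\leq\sqrt n\,\|Z\|_{L^2}$.
\end{proof}

\section{From one direction to the whole unit sphere}\label{sec:sphere}

From now on Assumption \ref{assum} is in force. Write
\[\varepsilon_k:=240\left(\kappa_4^2\sqrt{k/n}+\kappa_p^2\,\eta^{1-2/p}\right),\qquad\tau_k(\theta):=T_k(\inner{X}{\theta}^2).\]
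The goal of this section is the following lemma.

\begin{lemma}[Correction Lemma]\label{lem:correction}
With probability at least $1-\alpha$, for all $k\in K$ and all $v\in\Sd$,
\[Q(v)-\varepsilon_k\left(Q(v)+\frac{40\tr}{k}\right)\leq\ell_k(v)\leq Q(v).\]
\end{lemma}

The upper bound has no error term, whatever the value of $k$. The reason is that trimmed means satisfy one half of the parallelogram law.

\begin{proposition}\label{prop:half}
For all $k\in K$ and $v,h\in\R^d$,
\[\frac{\tau_k(v+h)+\tau_k(v-h)}{2}-\tau_k(h)\leq Q(v).\]
\end{proposition}

\begin{proof}
Take $B_+,B_-\geq 0$ and let $B:=(B_++B_-)/2$. Pointwise,
\[\frac{\inner{X}{v+h}^2\wedge B_++\inner{X}{v-h}^2\wedge B_-}{2}\leq\big(\inner{X}{h}^2+\inner{X}{v}^2\big)\wedge B\leq\inner{X}{h}^2\wedge B+\inner{X}{v}^2.\]
Take expectations and subtract $8m_kB/n$. The right-hand side is then at most $\tau_k(h)+Q(v)$, and the supremum of the left-hand side over $B_+,B_-$ is $(\tau_k(v+h)+\tau_k(v-h))/2$.
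\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:correction}]
For $k\in K$, let $\Bad_k$ be the random set of those $\theta\in\R^d$ for which the chain
\begin{equation}\label{eq:good}
(1-\varepsilon_k)Q(\theta)\leq e_k^-(\theta)\leq\tau_k(\theta)\leq e_k^+(\theta)\leq(1+\varepsilon_k)Q(\theta)
\end{equation}
fails. Every term is continuous in $\theta$ and in the data, so the condition is jointly measurable.

\smallskip
\noindent\textit{A fixed direction is rarely bad.} Apply Proposition \ref{prop:scalar} to $Z_i=\inner{X_i}{\theta}^2$ and $W_i=\inner{Y_i}{\theta}^2$, noting that $\|Z\|_{L^q}\leq\kappa_{2q}^2Q(\theta)$. If $\eta n\leq k$, then $m_k\leq 3k$ and we take $q=2$. Otherwise $m_k\leq 3\eta n$ and we take $q=p/2$. In both cases $\Delta\leq\varepsilon_kQ(\theta)$. Therefore $\Pr{\theta\in\Bad_k}\leq 10e^{-k}$ for every $\theta$.

\smallskip
\noindent\textit{Few directions are bad.} By Fubini's theorem, $\Ex{\Gamma_k(\Bad_k)}\leq 10e^{-k}$. Markov's inequality and a union bound show that
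\begin{equation}\label{eq:small}
\Gamma_k(\Bad_k)\leq e^{-k/2}/100\quad\mbox{for all }k\in K,
\end{equation}
except with probability at most $\sum_{k\geq k_0}1000e^{-k/2}\leq\alpha$.

\smallskip
\noindent\textit{Every direction can be recovered.} Fix data for which (\ref{eq:small}) holds. Take any $k\in K$ and $v\in\Sd$, and let $h\sim\Gamma_k$. By (\ref{eq:shift}) and (\ref{eq:small}), each of $v+h$, $v-h$ and $h$ falls in $\Bad_k$ with probability at most $1/10$. Also $Q(h)$ has mean $2\tr/k$, so it exceeds $20\tr/k$ with probability at most $1/10$. Thus, for a set of $h$ of $\Gamma_k$-measure at least $6/10$, all three directions satisfy (\ref{eq:good}) and $Q(h)\leq 20\tr/k$.

For such $h$, the inner inequalities in (\ref{eq:good}) and Proposition \ref{prop:half} give $D_k(v,h)\leq Q(v)$. The outer inequalities and (\ref{eq:parallelogram}) give
\[D_k(v,h)\geq(1-\varepsilon_k)\big(Q(v)+Q(h)\big)-(1+\varepsilon_k)Q(h)\geq Q(v)-\varepsilon_k\left(Q(v)+\frac{40\tr}{k}\right).\]
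The median $\ell_k(v)$ obeys the same two bounds.
\end{proof}

\section{Putting everything together}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the event of Lemma \ref{lem:correction}, we have $0\leq\ell(v)\leq Q(v)$ for every $v\in\Sd$. Let $k_*:=k_0+\lceil\rs\rceil$, a value that is used only in the analysis. We claim that
\[H(\Sigma)\leq 41\,\varepsilon_{k_*}\|\Sigma\|.\]
If $k_*\in K$, this follows from $\ell\geq\ell_{k_*}$ and the lemma, because $\tr/k_*\leq\|\Sigma\|$. If $k_*\notin K$, then $\eta>1/16$ or $k_*/n>1/32$. In that case $\varepsilon_{k_*}\geq 1$, and the claim follows from $0\leq\ell\leq Q\leq\|\Sigma\|$ on $\Sd$.

Since $\Est$ minimizes $H$,
\[\|\Est-\Sigma\|=\sup_{v\in\mathcal{S}}|\inner{v}{\Est v}-\inner{v}{\Sigma v}|\leq H(\Est)+H(\Sigma)\leq 2H(\Sigma)\leq 82\,\varepsilon_{k_*}\|\Sigma\|.\]
Finally, $\rs\geq 1$ implies $k_*\leq 19(\rs+\log(2/\alpha))$. Substituting this into $\varepsilon_{k_*}$ gives the theorem.
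\end{proof}

\appendix
\section{Fewer than four moments}\label{app:weak}

The same estimator attains the rate stated in \cite[Appendix D]{OR} under weaker moment conditions. This is not needed for Theorem \ref{thm:main}.

\begin{proposition}
Suppose Assumption \ref{assum} holds with $2\leq p<4$ in place of $p\geq 4$. Then, with probability at least $1-\alpha$,
\[\|\Est-\Sigma\|\leq C\kappa_p^2\|\Sigma\|\left(\frac{\rs+\log(2/\alpha)}{n}+\eta\right)^{1-\frac2p},\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Take $q=p/2\in[1,2)$. The proof of Proposition \ref{prop:scalar} uses $q\geq 2$ only in its last sentence, to bound $\sigma$. Since $b\leq b'$, we may use instead
\[\sigma^2\leq n(b')^{2-q}\Ex{Z^q}=m(b')^2.\]
Then (\ref{eq:width}) gives $R(W)\leq 37mb'/n$, and the proposition holds with $\Delta=83\|Z\|_{L^q}(m_k/n)^{1-1/q}$. Lemma \ref{lem:correction} therefore holds with $\varepsilon_k=83\kappa_p^2(m_k/n)^{1-2/p}$. This quantity exceeds $1$ when $8m_k>n$, so the argument of Section \ref{sec:final} again gives $\|\Est-\Sigma\|\leq 82\,\varepsilon_{k_*}\|\Sigma\|$. To finish, note that $m_{k_*}\leq\eta n+38(\rs+\log(2/\alpha))$.
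\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} P.~Abdalla and N.~Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. \emph{J. Eur. Math. Soc.}, 28(4):1809--1847, 2026. arXiv:2205.08494.

\bibitem{ABFKY} V.~Arora, A.~Bhattacharyya, N.~Fleming, E.~Kelman and Y.~Yoshida. Low degree testing over the reals. In \emph{SODA}, 2023.

\bibitem{BS} R.~R. Bahadur and L.~J. Savage. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.}, 27:1115--1122, 1956.

\bibitem{BGLR} L.~B\'egin, P.~Germain, F.~Laviolette and J.-F. Roy. PAC-Bayesian bounds based on the R\'enyi divergence. In \emph{AISTATS}, 2016.

\bibitem{BF} G.~Blanchard and F.~Fleuret. Occam's hammer. In \emph{COLT}, 2007.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

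\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CG} O.~Catoni and I.~Giulini. Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747, 2017.

\bibitem{GLRSW} P.~Gemmell, R.~Lipton, R.~Rubinfeld, M.~Sudan and A.~Wigderson. Self-testing/correcting for polynomials and for approximate functions. In \emph{STOC}, 1991.

\bibitem{KL} V.~Koltchinskii and K.~Lounici. Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli}, 23:110--133, 2017.

\bibitem{LM} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49:393--410, 2021.

\bibitem{MP} A.~Maurer and M.~Pontil. Empirical Bernstein bounds and sample variance penalization. In \emph{COLT}, 2009.

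\bibitem{MZ} S.~Mendelson and N.~Zhivotovskiy. Robust covariance estimation under $L_4-L_2$ norm equivalence. \emph{Ann. Statist.}, 48:1648--1664, 2020.

\bibitem{MiZ} A.~Minasyan and N.~Zhivotovskiy. Statistically optimal robust mean and covariance estimation for anisotropic Gaussians. arXiv:2301.09024, 2023.

\bibitem{OOR} R.~I. Oliveira, P.~Orenstein and Z.~F. Rico. Finite-sample properties of the trimmed mean. arXiv:2501.03694, 2025.

\bibitem{OR} R.~I. Oliveira and Z.~F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \emph{Ann. Statist.}, 52, 2024. Numbering refers to arXiv:2209.13485.

\bibitem{ORT} R.~I. Oliveira, Z.~F. Rico and P.~Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675, 2026.

\bibitem{RU} R.~T. Rockafellar and S.~Uryasev. Optimization of conditional value-at-risk. \emph{J. Risk}, 2(3):21--41, 2000.

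\end{thebibliography}

\end{document}
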